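\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\dot F^{-1,q}_{\infty}}
\newcommand{\diva}{\operatorname{div}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{\textsc{A short proof of ill-posedness of the\\
Navier--Stokes equations in $\F(\R^3)$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of norm inflation for the 3D incompressible
Navier--Stokes equations in the Triebel--Lizorkin spaces $\F(\R^3)$, $q>2$, as
stated by Deng and Yao. The solution is a shear flow carrying a passive third
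component, so it is smooth for all time and is determined by one linear scalar
equation. The proof applies the maximum principle to this equation and then
integrates a differential equation for one Fourier coefficient. It uses no
bilinear estimate and no nonlinear existence theory. A separate short argument
gives the same result with Schwartz initial data.
\end{abstract}

{\small\noindent\textbf{Keywords:} Navier--Stokes equations; Triebel--Lizorkin
space; Norm inflation; Shear flow; Maximum principle.}

\section{Introduction}

We study the Cauchy problem for a viscous incompressible fluid in $\R^3$,
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\partial_tu-\Delta u+u\cdot\nabla u+\nabla p=0,\\
&\diva u=0,\\
&u(x,0)=u_0(x),
\end{aligned}\right.
\end{equation}
with velocity $u$, pressure $p$ and a divergence free datum $u_0$. In terms of
the Leray projection $\PP$, its integral form is
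\begin{equation}\label{mild}
u(t)=e^{t\Delta}u_0-\int_0^te^{(t-s)\Delta}\,\PP\diva(u\otimes u)(s)\,ds .
\end{equation}

Leray \cite{Leray} constructed global weak solutions of finite energy. Global
well-posedness for small data in scaling invariant spaces was obtained by Fujita
and Kato \cite{FK} in $\dot H^{1/2}$, by Kato \cite{Kato} in $L^3$, and by Koch
and Tataru \cite{KT} in $BMO^{-1}=\dot F^{-1,2}_\infty$.

In the larger space $\dot B^{-1,\infty}_\infty$, Bourgain and Pavlovi\'c
\cite{BP} discovered norm inflation: solutions with arbitrarily small data can
become arbitrarily large in an arbitrarily short time. Yoneda \cite{Yoneda}
extended their result to $\dot B^{-1,q}_\infty$ with $q>2$ and pointed out that
his argument applies to $\F$, and Wang \cite{Wang} treated
$\dot B^{-1,q}_\infty$ with $q\le2$. Deng and Yao \cite{DY} proved norm inflation
in $\F(\R^3)$ for all $q>2$. As in \cite{BP}, they decompose the second Picard
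iterate and control the remainder by iterating the Koch--Tataru estimate over
many time intervals. The simplest earlier proof known to us is that of Cheskidov
and Dai \cite{CD}, who use periodic data and work in $L^\infty$. Their proof
splits the second iterate into three families of waves, estimates the resulting
lacunary sums, bounds the remainder by a bilinear estimate and absorption,
invokes a continuation criterion, and finally balances several exponents. The
purpose of this note is to give a proof that needs none of these steps.

We first fix the spaces, with the conventions of \cite{DY}. Let $\varphi\ge0$ be
smooth and radial, supported in $\{5/8\le|\xi|\le7/4\}$, equal to $1$ on
$\{7/8\le|\xi|\le5/4\}$, and such that $\sum_{k\in\Z}\varphi(2^{-k}\xi)=1$ for
$\xi\ne0$. Let $\Delta_k$ be the Fourier multiplier with symbol
$\varphi(2^{-k}\xi)$.

\begin{definition}\label{def}
For $1<q\le\infty$, the space $\F(\R^3)$ consists of the tempered distributions
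modulo polynomials for which
\[
\|f\|_{\F}=\inf\Big\|\,\big\|\{2^{-k}f_k(\cdot)\}_{k\in\Z}\big\|_{\ell^q}
\Big\|_{L^\infty}
\]
is finite. The infimum runs over all ways of writing $f=\sum_k\Delta_kf_k$
modulo polynomials. For $q=\infty$ this is the space
$\dot B^{-1,\infty}_\infty(\R^3)$.
\end{definition}

\begin{remark}\label{rem}
We need only three immediate consequences of the definition.
\begin{itemize}
\item[(i)] If $f=\sum_kf_k$ is a finite sum of bounded functions with
$\Delta_kf_k=f_k$, then
\begin{equation}\label{upper}
\|f\|_{\F}\le\big\|\{2^{-k}\|f_k\|_{L^\infty}\}_k\big\|_{\ell^q}.
\end{equation}
\item[(ii)] Any representation of $f$ gives
$\Delta_0f=\sum_{|k|\le1}\Delta_0\Delta_kf_k$. The kernels of the $\Delta_k$ are
bounded in $L^1$, so
\begin{equation}\label{lower}
\|\Delta_0f\|_{L^\infty}\lesssim\|f\|_{\F}.
\end{equation}
\item[(iii)] The choice $f_k=(\Delta_{k-1}+\Delta_k+\Delta_{k+1})f$ gives
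$\|f\|_{\F}\lesssim\sum_k2^{-k}\|\Delta_kf\|_{L^\infty}$. Hence $\F$ contains
every bounded $2\pi$-periodic function (for which $\Delta_kf=0$ when $k<0$) and,
by Bernstein's inequality, every function in $H^2(\R^3)$.
\end{itemize}
\end{remark}

The following is \cite[Theorem 1.3]{DY}, with the additional information that
the solution is global and smooth.

\begin{theorem}\label{main}
Let $2<q\le\infty$ and $\delta>0$. There are a divergence free
$u_0\in\F(\R^3)$, a solution $u$ of \eqref{NS} and \eqref{mild} that is smooth on
$\R^3\times[0,\infty)$, and a time $0<T<\delta$ such that
\begin{equation}\label{inflation}
\|u_0\|_{\F(\R^3)}\lesssim\delta,\qquad
\|u(T)\|_{\F(\R^3)}\gtrsim\frac1\delta .
\end{equation}
\end{theorem}

Our solution is periodic in space, as in \cite{CD}. The statement in \cite{DY}
does not ask for decay, but the data constructed there have finite energy. We
recover this feature as well.

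\begin{theorem}\label{schwartz}
Let $2<q\le\infty$ and $\delta>0$. There are a divergence free Schwartz field
$u_0$ and a time $0<T<\delta$ such that the smooth finite energy solution of
\eqref{NS} exists on $[0,T]$ and satisfies \eqref{inflation}.
\end{theorem}

The proof of Theorem \ref{main} rests on two observations. First, for fields of
the form
\begin{equation}\label{ansatz}
u=\big(0,\;v(x_1,t),\;w(x_1,x_2,t)\big),
\end{equation}
the system \eqref{NS} reduces to linear equations. Second, the number of waves in
the data can be fixed before their base frequency $\lambda$ is sent to infinity.
The velocity then has size $O(\lambda)$ and is observed for a time
$\lambda^{-2}$. The quadratic effect $\int v^2\,dt$ does not depend on $\lambda$,
while the displacement $\int|v|\,dt$, which controls the error, is
$O(\lambda^{-1})$. So the crudest bounds suffice.

The inflation mechanism, in which many lacunary waves of amplitude $Q/\sqrt r$
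feed one low frequency, is due to Bourgain and Pavlovi\'c \cite{BP}. The
reduction \eqref{ansatz} is classical; see DiPerna and Majda \cite{DM} and
Bardos, Titi and Wiedemann \cite{BTW}. Passive components also drive the
supercritical norm inflation of Luo \cite{Luo}. Our data are a small variant of
those of \cite{CD}, which have the form \eqref{ansatz} after relabelling the
axes. We believe that such data, and the preservation of their form, appear
already in Sawada's term-by-term analysis of the Picard series \cite{Sawada}; see
also \cite{BPT} for related uses of norm inflation and of shear flows. Our
contribution is the argument that replaces the analysis of the iterates and of
the nonlinear remainder.

Section 2 constructs the data and the solution, and Section 3 proves Theorem
\ref{main}. Section 4, which is not needed for Theorem \ref{main}, proves Theorem
\ref{schwartz}.

\medskip\noindent\textit{Notations}: The constants in $\lesssim$ and $\gtrsim$
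are independent of $q$, $\delta$ and all parameters chosen below. For a
$2\pi$-periodic function $f$, we write $\av f$ for its spatial mean. The standard
basis of $\R^3$ is $e_1,e_2,e_3$.

\section{Construction of initial data}

Given $q>2$ and $\delta>0$, fix $Q$, a positive integer $r$, and $M$ by
\begin{equation}\label{param}
Q=\delta^{-1/2},\qquad Q\,r^{\frac1q-\frac12}\le\delta,\qquad
M=\frac Q{\sqrt r}\sum_{j=1}^r2^j .
\end{equation}
The choice of $r$ is the only place where $q>2$ is used. The one remaining
parameter is a power of two $\lambda\ge8$, to be chosen last. Put
$k_j=2^j\lambda$ and $T=\lambda^{-2}$, and let
\[
v(x_1,t)=\frac Q{\sqrt r}\sum_{j=1}^rk_j\,e^{-k_j^2t}\cos(k_jx_1).
\]
This function solves the heat equation and satisfies
\begin{equation}\label{vbound}
|v|\le M\lambda .
\end{equation}
By orthogonality of the cosines,
\begin{equation}\label{E}
E:=\int_0^T\av{v^2}\,dt=\frac{Q^2}{4r}\sum_{j=1}^r\big(1-e^{-2\cdot4^j}\big)
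\ge\frac{Q^2}5 .
\end{equation}
Note that $M$ and $E$ do not depend on $\lambda$. Our initial datum is
\begin{equation}\label{data}
u_0(x)=v(x_1,0)\,(0,\,1,\,\cos x_2).
\end{equation}

\begin{lemma}\label{exist}
Let $w(x_1,x_2,t)$ be the $2\pi$-periodic solution of the linear problem
\begin{equation}\label{w}
\partial_tw-\Delta w+v\,\partial_2w=0,\qquad w|_{t=0}=v(x_1,0)\cos x_2 .
\end{equation}
Then $u=(0,v,w)$, with $p=0$, is a global smooth solution of \eqref{NS} and
\eqref{mild} with datum \eqref{data}.
\end{lemma}

\begin{proof}
Problem \eqref{w} is a linear parabolic equation on the torus with smooth
coefficients and data, so it has a unique global smooth solution. Since $v$ is
independent of $x_2$ and $x_3$, and $w$ is independent of $x_3$, we have
$\diva u=0$ and $u\cdot\nabla u=(0,0,v\,\partial_2w)$. This gives \eqref{NS}. The
field $u\cdot\nabla u$ is itself divergence free and has mean zero. Thus $\PP$
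leaves it unchanged, and Duhamel's formula gives \eqref{mild}.
\end{proof}

\section{Analysis of ill-posedness}

We compare $w$ with the heat flow of its datum, writing
\begin{equation}\label{split}
w=e^{-t}v\cos x_2+y .
\end{equation}

\subsection{Estimate for the initial data}

\begin{lemma}\label{small}
The datum \eqref{data} satisfies $\|u_0\|_{\F}\le\sqrt2\,\delta$.
\end{lemma}

\begin{proof}
The field $u_0$ is the sum of the $r$ terms
$Qr^{-1/2}k_j\cos(k_jx_1)(0,1,\cos x_2)$. The $j$th term is bounded by
$\sqrt2\,Qr^{-1/2}k_j$. Its frequencies have length $k_j$ or $(k_j^2+1)^{1/2}$,
so it is unchanged by $\Delta_{\log_2k_j}$. By \eqref{upper} and \eqref{param},
$\|u_0\|_{\F}\le\sqrt2\,Qr^{\frac1q-\frac12}\le\sqrt2\,\delta$.
\end{proof}

\subsection{Estimate of the remainder}

\begin{lemma}\label{remainder}
We have $|y|\le M^2$ for $0\le t\le T$.
\end{lemma}

\begin{proof}
Since $e^{-t}v\cos x_2$ solves the heat equation, \eqref{w} and \eqref{split}
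give
\[
\partial_ty-\Delta y+v\,\partial_2y=e^{-t}v^2\sin x_2,\qquad y|_{t=0}=0 .
\]
By \eqref{vbound}, the right side is at most $M^2\lambda^2$ in absolute value.
The maximum principle on the torus, applied to $\pm y-M^2\lambda^2t$, yields
$|y|\le M^2\lambda^2t\le M^2$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Consider the Fourier coefficient $c(t)=\av{w\sin x_2}$, which vanishes at $t=0$.
Multiply \eqref{w} by $\sin x_2$, integrate by parts, and insert \eqref{split}:
\[
c'+c=\av{vw\cos x_2}=\tfrac12e^{-t}\av{v^2}+\av{vy\cos x_2}.
\]
The last term is at most $M^3\lambda$ in absolute value on $[0,T]$, by
\eqref{vbound} and Lemma \ref{remainder}. Integrating, and using \eqref{E} and
$T=\lambda^{-2}\le1$, we obtain
\[
c(T)\ge\tfrac12e^{-T}E-M^3\lambda T\ge\frac{Q^2}{10e}-\frac{M^3}\lambda .
\]
Now choose $\lambda$ so large that $T<\delta$ and $M^3/\lambda\le Q^2/(20e)$. We
have $u(T)\in\F$ by Remark \ref{rem}(iii). Since $\varphi(\pm e_2)=1$,
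\eqref{lower} gives
\[
\|u(T)\|_{\F}\gtrsim\|\Delta_0w(T)\|_{L^\infty}
\ge\av{\Delta_0w(T)\sin x_2}=c(T)\ge\frac{Q^2}{20e}=\frac1{20e\,\delta}.
\]
Together with Lemmas \ref{exist} and \ref{small}, this proves the theorem.\qed

\section{Initial data of finite energy}

We keep $Q,r,M,\lambda,T,v,E$ from Section 2 and multiply the shear flow $ve_2$
by a fixed envelope. Modulated waves are used in this way in \cite{DY} and
\cite{Palasek}. The equations no longer decouple, so we use Leray's local theory
\cite{Leray} (see also \cite{LR}) in the following form.

\begin{quote}
For a divergence free Schwartz field $u_0$, problem \eqref{NS} has a unique
maximal solution $u\in\bigcap_nC([0,T^*);H^n(\R^3))$. It satisfies \eqref{mild},
and if $T^*<\infty$ then $\|u(t)\|_{L^\infty}$ is unbounded on $[0,T^*)$.
\end{quote}

We work with the Wiener norm $\|f\|_A=(2\pi)^{-3}\|\widehat f\|_{L^1}$, a
familiar tool for norm inflation in dispersive equations \cite{Oh}. On the
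Fourier side one sees at once that
\begin{equation}\label{wiener}
\begin{gathered}
\|f\|_{L^\infty}\le\|f\|_A\lesssim\|f\|_{H^2},\qquad
\|f\otimes g\|_A\le\|f\|_A\|g\|_A,\\
\|e^{t\Delta}\PP\diva F\|_A\le t^{-1/2}\|F\|_A ,
\end{gathered}
\end{equation}
and that $\PP$, $e^{t\Delta}$ and multiplication by $\cos(kx_1)$ or $\sin(kx_1)$
do not increase this norm. In this section $K$ denotes constants that may depend
on $Q$ and $r$, but not on $\lambda$.

Fix once and for all a function $\psi$ whose Fourier transform is smooth, radial,
positive for $|\xi|<1$ and zero elsewhere. With
$\nabla^\perp=(-\partial_2,\partial_1,0)$, set
\[
G(x_1)=\frac Q{\sqrt r}\sum_{j=1}^r\sin(k_jx_1),\qquad
u_0=\nabla^\perp(\psi G),\qquad h=\psi\,v\,e_2 .
\]
Then $u_0$ is a real, divergence free Schwartz field. Its $j$th term is bounded
by a constant times $Qr^{-1/2}k_j$ and has frequencies within distance $1$ of
$\pm k_je_1$. So \eqref{upper} and \eqref{param} give
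\begin{equation}\label{small2}
\|u_0\|_{\F}\lesssim\delta .
\end{equation}

\begin{lemma}\label{stable}
If $\lambda$ is large enough, then $T^*>T$ and $\|u-h\|_A\le K$ on $[0,T]$.
\end{lemma}

\begin{proof}
Let $z=u-h$. Since $G'=v(\cdot,0)$, we have $z(0)=G\,\nabla^\perp\psi$. The error
made by $h$ in the equation is
\[
R:=(\partial_t-\Delta)h+\PP\diva(h\otimes h)
=-(2\,\partial_1\psi\,\partial_1v+v\,\Delta\psi)e_2
+\PP\big(v^2\,\partial_2(\psi^2)\,e_2\big).
\]
These formulas show that $\|z(0)\|_A\le K$, $\|h\|_A\le K\lambda$ and
$\|R\|_A\le K\lambda^2$. By \eqref{mild} and Duhamel's formula for $h$,
\[
z(t)=e^{t\Delta}z(0)-\int_0^te^{(t-s)\Delta}
\big[R+\PP\diva(h\otimes z+z\otimes h+z\otimes z)\big]\,ds .
\]
Suppose that $\|z\|_A\le\lambda$ on $[0,\tau]$, where $\tau\le T$ and
$\tau<T^*$. By \eqref{wiener} and $\lambda^2T=1$, there is a constant
$K_0\ge\|z(0)\|_A$, independent of $\lambda$ and $\tau$, such that
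\[
\|z(t)\|_A\le K_0+K_0\lambda\int_0^t(t-s)^{-1/2}\|z(s)\|_A\,ds,
\qquad0\le t\le\tau .
\]
Put $\kappa=4\pi K_0^2$ and
$Z=\sup_{t\le\tau}e^{-\kappa\lambda^2t}\|z(t)\|_A$. Since
$K_0\lambda\int_0^\infty s^{-1/2}e^{-\kappa\lambda^2s}\,ds=\frac12$, we get
$Z\le K_0+Z/2$. Hence $\|z\|_A\le2K_0e^\kappa$ on $[0,\tau]$.

If $\lambda>2K_0e^\kappa$, this bound strictly improves the assumption, which
holds strictly at $t=0$. By continuity of $\|z(t)\|_A$, the bound holds on all of
$[0,T]\cap[0,T^*)$. In particular $u$ is bounded there, and so $T^*>T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{schwartz}]
Apply $\Delta_0$ to \eqref{mild} at time $T$, noting that $\Delta_0u_0=0$. The
operator $\Delta_0\PP\diva$ is bounded for the norm $\|\cdot\|_A$, and Lemma
\ref{stable} gives $\|u\otimes u-h\otimes h\|_A\le K\lambda$. Replacing
$u\otimes u$ by $h\otimes h$ therefore costs at most $K\lambda T=K/\lambda$.

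The frequencies of $v^2-\av{v^2}$ are nonzero multiples of $\lambda e_1$, and
those of $\psi^2$ lie in $\{|\xi|\le2\}$. So $\Delta_0$ annihilates
$(v^2-\av{v^2})\,\partial_2(\psi^2)$, and
\[
\Delta_0\PP\diva(h\otimes h)=\av{v^2}\,\Phi,\qquad
\Phi:=\Delta_0\PP\big(\partial_2(\psi^2)\,e_2\big).
\]
Since $\|e^{(T-s)\Delta}\Phi-\Phi\|_A\le4T\|\Phi\|_A$ for $0\le s\le T$, we
conclude that
\[
\|\Delta_0u(T)+E\,\Phi\|_{L^\infty}\le K/\lambda .
\]
The field $\Phi$ depends on none of the parameters. It is not zero, because the
Fourier transform of its second component,
$i\xi_2(1-\xi_2^2/|\xi|^2)\,\varphi(\xi)\,\widehat{\psi^2}(\xi)$, does not vanish
at $\xi=(e_1+e_2)/\sqrt2$. For $\lambda$ large enough we have $T<\delta$ and, by
\eqref{lower} and \eqref{E},
\[
\|u(T)\|_{\F}\gtrsim\|\Delta_0u(T)\|_{L^\infty}
\ge\frac{Q^2}{10}\|\Phi\|_{L^\infty}\gtrsim\frac1\delta .
\]
The norm on the left is finite by Remark \ref{rem}(iii). With \eqref{small2},
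this completes the proof.
\end{proof}

\end{document}
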